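\documentclass[prd,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cB}{{\cal B}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Gauge instabilities of a quark-gluon plasma crossed by a jet of arbitrary shape:\\ Exact results in kinetic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically, in the Vlasov approximation, the unstable gauge modes of a thermal quark-gluon plasma crossed by a jet with a general momentum distribution. We prove that a sufficiently dilute jet of massless partons, with any smooth angular profile, makes the system unstable unless the total angular distribution is isotropic in some Lorentz frame. Near equilibrium this removes the assumption of parity symmetry from the criterion of Arnold, Lenaghan and Moore. Odd harmonics, which that criterion does not cover, drive an instability at second order. We also prove that the growth rate is smaller than the plasma frequency of the jet, for every shape and density of the jet and every momentum of the mode, and that this bound is optimal. For axially symmetric jets of any density we obtain in closed form the unstable band of momenta orthogonal to the axis. For a tsunami-like jet we determine the exact unstable region at all angles and show that it contains exactly one unstable mode for each momentum.
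\end{abstract}
\maketitle

\section{Introduction}

Energetic partons produced early in a heavy-ion collision have to cross the quark-gluon plasma (QGP), and the energy they lose carries information on the medium. Besides radiating and scattering, a stream of partons can transfer energy to exponentially growing gauge fields \cite{Pavlenko,MMfluid}. These instabilities are relatives of the ones found in a QGP with an anisotropic momentum distribution (see \cite{review} for a review).

Mannarelli and Manuel \cite{MM} analyzed the problem in kinetic theory for a tsunami-like jet, whose partons all have the same velocity ${\bf v}$. They derived the threshold for modes with momentum ${\bf k}\perp{\bf v}$, treated the other angles numerically, and found that for fast jets the orthogonal modes dominate. They left open the case of a jet with a spread in momentum. Later work considered tsunami-like jets in an anisotropic plasma \cite{MandalRoy}, and simulated two opposite Gaussian jets \cite{MMGS}. For the equivalent electromagnetic problem, Shaisultanov, Lyubarsky and Eichler \cite{SLE} obtained approximate growth rates at all angles, assuming a dilute, monochromatic and ultrarelativistic beam.

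The most general result we know of is due to Arnold, Lenaghan and Moore \cite{ALM}. They showed that a massless plasma with $f({\bf p})=f(-{\bf p})$ is unstable if and only if $\int dp\,p\,f(p\hat{\bf p})$ depends on $\hat{\bf p}$. A single jet violates their symmetry assumption. As they remark, the assumption cannot simply be dropped, because a moving thermal plasma is anisotropic and stable.

In the present paper we show that, near equilibrium, boosted isotropic distributions are the only exception. We also obtain three results that hold for any density of the jet: the complete stability diagram of the model of Ref.~\cite{MM}, the unstable band of an axially symmetric jet with a spread in momentum, and the optimal bound on the growth rate for an arbitrary jet.

The plan is the following. In Section \ref{kinetic} we write the dispersion equation for a general jet. Section \ref{tsunami} deals with the tsunami-like jet. In Section \ref{spread} we allow for a spread in momentum, first with axial symmetry and then with no symmetry. The bound on the growth rate is derived in Section \ref{rate}, and Section \ref{discussion} contains a discussion. In the Appendix we show that stability does not depend on the Lorentz frame.

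\section{Kinetic theory for the QGP and a general jet}
\label{kinetic}

We consider homogeneous and colorless distributions $f_s({\bf p})\ge0$ of particles of species $s$, at weak coupling and on time scales for which collisions are negligible. The linear response depends only on the positive measure
\be
d\rho({\bf v})=g^2\sum_s C_s\,f_s({\bf p})\,\frac{d^3p}{(2\pi)^3E}
\ee
on the velocities ${\bf v}={\bf p}/E$, where $C_s$ is $1/2$ for quarks and $3$ for gluons. With $K=(\omega,{\bf k})$ and $V=(1,{\bf v})$, the polarization tensor is \cite{MM}
\be\label{Pi}
\Pi^{\mu\nu}(K)=\int d\rho\left[g^{\mu\nu}-\frac{K^\mu V^\nu+V^\mu K^\nu}{K\cdot V}+\frac{K^2V^\mu V^\nu}{(K\cdot V)^2}\right].
\ee
The collective modes are the zeros of $\det[(k^2-\omega^2)\delta^{ij}-k^ik^j-\Pi^{ij}]$, where $k=|{\bf k}|$. We call the system unstable if there is a zero with real ${\bf k}$ and $\Gamma=\im\omega>0$, and stable otherwise. There is no such zero at ${\bf k}=0$, where $-\Pi^{ij}=\int d\rho\,(\delta^{ij}-v^iv^j)$ is non-negative.

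Let $z=\omega/k$ and $x=\hat{\bf k}\cdot{\bf v}$, and let $v_a$, $a=1,2$, be the components of ${\bf v}$ orthogonal to ${\bf k}$. Upon dividing the longitudinal row and column, labeled by $0$, by $-z$, the dispersion equation becomes
\be\label{M}
\det\cM=0\,,\qquad \cM=k^2\,{\rm diag}(1,z^2-1,z^2-1)-\int d\rho\,\cB\,,
\ee
where $\cB$ is the symmetric matrix
\be\label{B}
\cB_{00}=\frac{1-x^2}{(z-x)^2}\,,\qquad
\cB_{0a}=-\frac{(1-zx)\,v_a}{(z-x)^2}\,,\qquad
\cB_{ab}=\delta_{ab}+\frac{(1-z^2)\,v_av_b}{(z-x)^2}\,.
\ee
Values at real $z$ are understood as limits from $\im z>0$. By Hurwitz's theorem an unstable mode survives a small change of $\rho$.

We write $\rho=\rho_{\rm p}+\rho_{\rm jet}$. The plasma is massless and isotropic, with plasma frequency $\omega_{\rm p}$, and we set
\be
m^2=\int d\rho_{\rm p}=\tfrac32\,\omega_{\rm p}^2\,,\qquad
j=\int d\rho_{\rm jet}=\omega_{\rm jet}^2\,,\qquad
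b=\frac{\omega_{\rm jet}^2}{\omega_{\rm p}^2+\omega_{\rm jet}^2}\,.
\ee
Without the jet $\cM={\rm diag}(\cL,-\cT,-\cT)$, with the hard thermal loop functions
\be\label{LT}
\cL=k^2\varepsilon_{\rm L}=k^2-2m^2Q_1\,,\qquad
\cT=k^2-\omega^2\varepsilon_{\rm T}=k^2(1-z^2)+m^2h\,.
\ee
Here $Q_\ell(z)=\frac12\int_{-1}^1du\,P_\ell(u)/(z-u)$ is the Legendre function of the second kind, so that
\be\label{spectral}
Q_1=\int_0^1\frac{u^2\,du}{z^2-u^2}\,,\qquad
h\equiv1+(1-z^2)Q_1=\frac23+\int_0^1\frac{u^2(1-u^2)\,du}{z^2-u^2}\,.
\ee
For $-1<z<1$ one has $Q_1=-1+z\,{\rm artanh}\,z-i\pi z/2$. We shall use three consequences of these formulas.

(a) For $\im z>0$, both $\im\cL$ and $-\im\cT$ have the sign of $\im z^2$, and $\cL,\cT>0$ on the imaginary axis. Hence an isotropic massless plasma is stable. For real $z$ with $0<|z|<1$, both $\im\cL$ and $-\im\cT$ have the sign of $z$.

(b) For real $z>1$ one has $\cL<k^2$, $\cL'>0$, $-\cT'>2k^2$ and $(z^2-1)\cL+\cT=m^2(3h-2)>0$. Primes denote derivatives with respect to $z$.

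(c) $\re h>0$ for $\im z>0$. Indeed $h$ is bounded and non-constant, and $\re h\ge0$ on the real axis.

\section{Unstable modes induced by a tsunami-like jet}
\label{tsunami}

\subsection{Arbitrary angles}

Here $\rho_{\rm jet}$ is concentrated at one velocity, with $x=v\cos\theta$, $v_1=v\sin\theta$ and $v_2=0$. The polarization $a=2$ obeys $\cT+j=0$ and is stable by (a). In this Section $\cM$ denotes the remaining $2\times2$ block. With $y=z-x$, the unstable modes are the zeros in $\im z>0$ of
\be\label{F}
F=-y^2\det\cM=\big[y^2\cL-j(1-x^2)\big](\cT+j)+jv_1^2\big[(1-z^2)\cL+j\big]\,.
\ee
If $|x|=1$ then $F=y^2\cL\,(\cT+j)$ and there is no instability, so we assume $|x|<1$.

We count the zeros by raising $v$ from $0$ at fixed $k$ and $\theta$. At $v=0$ one has $F=z^2(\cL-j/z^2)(\cT+j)$, which by (a) has no unstable zero. The number of zeros can change only if one of them reaches the boundary of the upper half plane. We now exclude every boundary point except $z=0$.

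At infinity $F\simeq-k^4z^4$. At $z=\pm1$ the function $\cL$ diverges, while its coefficient in $F$ tends to $y^2(m^2+j)\neq0$. For real $z\neq x$ with $0<|z|<1$, the matrix $\im\cM={\rm diag}(\im\cL,-\im\cT)$ is definite, and therefore $\cM$ is invertible. At $z=x\neq0$ one has $\im F=j(1-x^2)\,\im(v_1^2\cL-\cT)\neq0$.

Consider next a real point $z_0>1$; the case $z_0<-1$ follows from the symmetry $(z,x)\to(-z,-x)$. Suppose that unstable zeros $z_n$ tend to $z_0$, with unit null vectors $e_n\to e$. Dividing $\im(e_n^\dagger\cM e_n)=0$ by $\im z_n$ gives $e^\dagger\cM'(z_0)e=0$. It is thus enough to show that $e^T\cM'e>0$ for every real null vector $e=(\phi,A)$ of the real matrix $\cM(z_0)$. With $\psi=\phi-v_1A$, Eq.~(\ref{B}) gives
\be\label{form}
e^T\cB e=(1-x^2)\frac{\psi^2}{y^2}+2xv_1\frac{\psi A}{y}+(1-v_1^2)A^2\,.
\ee
This form is non-negative, because $(1-x^2)(1-v_1^2)-x^2v_1^2=1-v^2$. Hence $\cL\phi^2-\cT A^2\ge0$, and the last relation in (b) implies $\cL\ge0$. The first row of $\cM e=0$ reads $\cL\phi=j[(1-x^2)\psi/y^2+xv_1A/y]$. Using it in the derivative of Eq.~(\ref{form}) we obtain
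\be
e^T\cM'e=\cL'\phi^2-\cT'A^2+\frac{2\cL}{y}\,\phi\,(\phi-v_1A)\,.
\ee
The last term is at least $-\cL v_1^2A^2/(2y)\ge-k^2A^2$, since $v_1^2\le2(1-x)<2y$. By (b) the sum is positive, as required.

Only the origin is left. There $F$ can be continued analytically, and
\be
F(0)=v^2(k^2\cos^2\theta+j)(k^2+j+2m^2)-j(k^2+j)\,.
\ee
This vanishes at a single velocity $v_c$, where $\partial_vF(0)>0$. From $\cL'(0)=i\pi m^2$ and $\cT'(0)=-i\pi m^2/2$ we find
\be
\im F'(0)=\pi m^2(x^2k^2+jv^2)+\frac{\pi m^2}{2}\big[j(1-x^2)-x^2\cL(0)\big]\,.
\ee
By Eq.~(\ref{F}) the square bracket is non-negative when $F(0)=0$. The zero is therefore simple, and $dz/dv=-\partial_vF/F'$ has a positive imaginary part. Exactly one zero enters the upper half plane.

We conclude that {\it for $v|\cos\theta|<1$ there is exactly one unstable mode if}
\be\label{vc}
v^2>v_c^2=\frac{\omega_{\rm jet}^2\,(k^2+\omega_{\rm jet}^2)}{(k^2\cos^2\theta+\omega_{\rm jet}^2)(k^2+\omega_{\rm jet}^2+3\omega_{\rm p}^2)}\,,
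\ee
{\it and none otherwise.}

\subsection{{\bf k} orthogonal or parallel to {\bf v}}

For $\theta=\pi/2$, Eq.~(\ref{vc}) reduces to $k^2<3\omega_{\rm p}^2v^2/(1-v^2)-\omega_{\rm jet}^2$. This is the band found in Ref.~\cite{MM}, which exists for $v^2>v_{\rm min}^2=b/(3-2b)$. We now see that $v_{\rm min}$ is the limit of $v_c$ for $k\to0$ at every angle.

For $\theta=0$ the condition is $k^2>\omega_{\rm jet}^2(1-v^2)/v^2-3\omega_{\rm p}^2$. The statement of Ref.~\cite{MM} that the collinear mode grows for all $k$ thus holds only for $v_{\rm min}\le v<1$. For slower jets all the orthogonal modes are stable, whereas every other direction is unstable at least for $k\ge\omega_{\rm jet}/(v|\cos\theta|)$.

\section{Unstable modes induced by a jet with a spread in momentum}
\label{spread}

\subsection{{\bf k} orthogonal to the axis of a symmetric jet}
\label{axial}

We now take a smooth and rapidly decreasing distribution $f(p_\perp,p_\parallel)$ of partons of any mass, where the components refer to the axis of the jet. We write $d\rho_{\rm jet}=Nf\,d^3p/E$ with constant $N$, and choose ${\bf k}$ orthogonal to the axis and $v_1=v_\parallel$. Zero-frequency criteria for aperiodic modes are a standard tool \cite{ALM,Kocharovsky}, and space charge is known to matter for asymmetric beams \cite{Tzoufras}. In the present case the criterion can be evaluated completely.

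By symmetry the polarization $a=2$ decouples, and $\cM$ is real for $z=i\zeta$, $\zeta>0$. The azimuthal average that enters Eq.~(\ref{B}) is
\be
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{1}{(i\zeta-v_\perp\cos\varphi)^2}
=-\frac{\zeta}{(\zeta^2+v_\perp^2)^{3/2}}\;\longrightarrow\;-2\pi\,\delta^{(2)}({\bf v}_\perp)\qquad(\zeta\to0)\,.
\ee
With an extra factor $v_2^2$ the average is $\zeta/\sqrt{\zeta^2+v_\perp^2}-1\to-1$, so that $\cM_{22}\to-k^2$. In the other entries we use $1-x^2=1-z^2+2zy-y^2$ and $1-zx=1-z^2+zy$. The terms $z/y$ vanish in the limit by dominated convergence, and the $2\times2$ block tends to
\be\label{static}
\begin{pmatrix}k^2+j+2m^2+\chi_0&-\chi_1\\-\chi_1&\chi_2-j-k^2\end{pmatrix},\qquad
\chi_n=2\pi N\int dp_\parallel\,E\,v_\parallel^n\,f(0,p_\parallel)\,.
\ee
Since $\chi_1^2\le\chi_0\chi_2$, the determinant of this matrix is positive precisely for $k^2<k_{\rm max}^2$, where
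\be\label{kmax}
k_{\rm max}^2=\frac12\left[\sqrt{(3\omega_{\rm p}^2+\chi_0+\chi_2)^2-4\chi_1^2}-3\omega_{\rm p}^2-\chi_0+\chi_2\right]-\omega_{\rm jet}^2\,.
\ee
For large $\zeta$ the determinant of the block is negative. Therefore {\it there is a purely growing mode for every $k$ with $0<k^2<k_{\rm max}^2$.}

Suppose in addition that $\partial f/\partial p_\perp\le0$. A positivity argument of the type used for monotone equilibria \cite{LinStrauss} then gives the converse. Let $w=(1,-v_1,-v_2)$ and $p_k=\hat{\bf k}\cdot{\bf p}$. Direct differentiation shows that $\cB-E\,\partial_{p_k}(ww^T/y)$ does not depend on $z$. Integrating by parts and symmetrizing in $p_k$ we get
\be
\cM={\rm diag}(\cL,-\cT,-\cT)+\cM_0+N\int d^3p\,\Big(-x\frac{\partial f}{\partial p_k}\Big)\frac{ww^T}{x^2-z^2}\,,
\ee
where $\cM_0$ is real and constant and the weight in the integral is non-negative. Thus $\im\cM$ is definite unless $z^2$ is real, and unstable modes have $z=i\zeta$. On that axis $\cM$ is strictly decreasing in $\zeta$, and it has one positive eigenvalue at large $\zeta$. The number of unstable modes is then the number of positive eigenvalues of (\ref{static}) minus one. Hence {\it for such jets there is exactly one unstable orthogonal mode if $0<k^2<k_{\rm max}^2$, and none otherwise.}

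The band of Ref.~\cite{MM} is recovered for $\chi_n=\chi v^n$ and $\chi\to\infty$. As another example take massless partons confined to a cone of half-angle $\vartheta_0<\pi/2$, with $d\rho_{\rm jet}=J(\vartheta)\,d\Omega/4\pi$. Then $\chi_n=J(0)/2$ and
\be
k_{\rm max}^2=\sqrt{m^4+m^2J(0)}-m^2-j\,.
\ee
If $J$ is largest on the axis, then $j\le J(0)\sin^2(\vartheta_0/2)$. Whatever its profile, such a jet is unstable as soon as $\cos\vartheta_0>b/(3-2b)$. For $b=0.1$ this includes all half-angles up to $87^\circ$.

\subsection{Arbitrary angles and arbitrary shape}
\label{general}

We now drop all symmetry assumptions and consider massless partons. The measure of the whole system can be written as
\be
d\rho=\bar m^2\,[1+\xi({\bf v})]\,\frac{d\Omega}{4\pi}\,,\qquad \bar m^2=m^2+j\,,\qquad\xi=\sum_{\ell\ge1}\xi_\ell\,,
\ee
where $\xi_\ell$ is a real spherical harmonic of degree $\ell$. We denote averages over the sphere by $\langle\cdots\rangle$, and we set $L=\ell(\ell+1)$ and $\|\xi\|_s^2=\sum_\ell L^s\langle\xi_\ell^2\rangle$. A distribution that is isotropic in a frame moving with velocity ${\bf u}$ has
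\be\label{boosted}
1+\xi=\frac{1-u^2}{(1-{\bf u}\cdot{\bf v})^2}\,.
\ee

Our main result is the following. {\it There is an absolute constant $\eta_0>0$ such that, for $\|\xi\|_{25}<\eta_0$, the system is stable if and only if $\xi$ has the form (\ref{boosted}). In every other case there is a frame where $\xi_1=0$, and in that frame some mode grows at a rate}
\be\label{lower}
\Gamma>\frac{\bar m}{180}\,\big\langle|\nabla\xi|^2\big\rangle^{3/2}\,.
\ee
For any fixed smooth profile of the jet, the hypothesis holds once $b$ is small enough.

The distributions (\ref{boosted}) are stable, by (a) and by the frame independence proved in the Appendix. For the converse we follow the two transverse zeros, which in the isotropic plasma approach $z=0$ as $k\to0$, and we average their sum over $\hat{\bf k}$.

{\it Choice of frame.} A boost carries $\rho$ to its image under the aberration map ${\bf v}\to{\bf v}-{\bf u}+({\bf u}\cdot{\bf v}){\bf v}+O(u^2)$. At $\xi=0$ this shifts the mean of ${\bf v}$ by $-\frac23{\bf u}+O(u^2)$. By the implicit function theorem a boost with $u=O(\|\xi\|_0)$ removes $\xi_1$, and it increases $\|\xi\|_{25}$ by at most a fixed factor. This is a local form of Hersch's normalization \cite{Hersch}. By the Appendix we may work in the new frame, where $\xi\neq0$ unless Eq.~(\ref{boosted}) holds. We define
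\be\label{interp}
\delta=\|\xi\|_1\,,\qquad\epsilon=\|\xi\|_9\,,\qquad\eta=\|\xi\|_{25}\,,\qquad\text{so that}\qquad\epsilon^3\le\eta\,\delta^2
\ee
by H\"older's inequality. We use units $\bar m=1$ and choose $k^2=\delta^2/20$. All the estimates below are uniform in $\xi$ and $\hat{\bf k}$, and $\eta$ is assumed to be small.

{\it Expansion near $z=0$.} We have $-\cM={\rm diag}(-\cL,\cT,\cT)+\langle\xi\cB\rangle$, with $m$ replaced by $1$ in Eq.~(\ref{LT}). The first term continues analytically to $|z|<1$, with
\be
\cL=2+k^2+O(z)\,,\qquad h=cz+2z^2+O(z^3)\,,\qquad c=-i\pi/2\,.
\ee
The entries of the second term are combinations of integrals $\int dx\,G(x)/(z-x)^2$, with coefficients polynomial in $z$. By the Sobolev embedding $G$ is $O(\epsilon)$, and so are its first seven derivatives on $|x|\le1/2$. Integrating by parts on this interval, we see that $\langle\xi\cB\rangle$ and its first five derivatives are $O(\epsilon)$ for $|z|\le1/4$, $\im z\ge0$. Let $\widetilde\cM$ be obtained by replacing $\langle\xi\cB\rangle$ with its Taylor polynomial of degree four. It is analytic for $|z|<1$, and
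\be\label{taylor}
\cM-\widetilde\cM=O(\epsilon^6)\qquad\text{for }z=O(\epsilon)\,,\quad\im z\ge0\,.
\ee

To find the lowest coefficients we introduce $\Phi(z,\hat{\bf k})=\langle\xi\ln(z-x)\rangle$. The covariant derivatives on the sphere of $\hat{\bf k}$ satisfy $\nabla_ax=v_a$ and $\nabla_a\nabla_bx=-x\delta_{ab}$. Using $\langle\xi\rangle=0$ we obtain
\be
\langle\xi\cB_{ab}\rangle=(1-z^2)\,(z\Phi'\delta_{ab}-\nabla_a\nabla_b\Phi)\,,\qquad
\langle\xi\cB_{0a}\rangle\big|_{z=0}=-\nabla_a\Phi'(0)\,.
\ee
The Funk--Hecke formula and the Legendre equation give $\Phi=\sum_\ell(z^2-1)Q_\ell'(z)\,\xi_\ell(\hat{\bf k})/L$. Hence
\be
U\equiv\Phi(0)=\sum_\ell p_\ell\,\xi_\ell(\hat{\bf k})\,,\qquad W\equiv\Phi'(0)=\sum_\ell q_\ell\,\xi_\ell(\hat{\bf k})\,,
\ee
with $p_\ell=-Q_\ell'(0)/L$ and $q_\ell=Q_\ell(0)$. From parity, $Q_0(0)=c$ and the Wronskian $P_\ell Q_\ell'-P_\ell'Q_\ell=1/(1-z^2)$, we get
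\be\label{pq}
(p_\ell,q_\ell)=\Big(-\frac{cP_\ell'(0)}{L},\,-\frac1{P_\ell'(0)}\Big)\quad(\ell\text{ odd}),\qquad
(p_\ell,q_\ell)=\Big(-\frac1{LP_\ell(0)},\,cP_\ell(0)\Big)\quad(\ell\text{ even}).
\ee
For $z=O(\epsilon)$ the $00$ entry of $-\widetilde\cM$ is $-2+O(\epsilon)$. Eliminating the longitudinal component leaves the $2\times2$ matrix
\be\label{S}
S=c\,(z-Z)+k^2+2z^2+z\,(W-\nabla\nabla W)+\tfrac12\nabla W\,\nabla W+O(\epsilon^3)\,,\qquad Z=\frac{\nabla\nabla U}{c}\,.
\ee

{\it Sum of the zeros.} Fix a constant $R$ such that $\|Z\|\le R\epsilon/4$. By Rouch\'e's theorem $\det S$ has exactly two zeros $z_1,z_2$ in the disk $|z|\le R\epsilon$, and both lie in $|z|<R\epsilon/2$. The minimum modulus principle then gives
\be\label{minmod}
|\det\widetilde\cM|\ge{\rm const}\cdot|z-z_1|\,|z-z_2|
\ee
in the disk. Integrating around its boundary, we have
\begin{align}
z_1+z_2&=\tr Z-\oint\frac{dz}{2\pi i}\,\ln\frac{\det S}{\det[c(z-Z)]}\nonumber\\
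&=\tr Z-\frac1c\Big[2k^2+2\,\tr Z^2+\tr Z(W-\nabla\nabla W)+\tfrac12\nabla W\cdot\nabla W\Big]+O(\epsilon^3)\,.\label{sum}
\end{align}
We average over $\hat{\bf k}$, using $\langle|\nabla\xi_\ell|^2\rangle=L\langle\xi_\ell^2\rangle$ and $\langle|\nabla\nabla\xi_\ell|^2\rangle=L(L-1)\langle\xi_\ell^2\rangle$. The term $\tr Z$ drops out and different degrees do not mix, so that
\be\label{avg}
\langle z_1+z_2\rangle=\frac{2i}{\pi}\Big[\sum_\ell a_\ell\langle\xi_\ell^2\rangle-2k^2\Big]+O(\epsilon^3)\,,\qquad
a_\ell=\frac{L^2p_\ell q_\ell}{c}-\frac{2L(L-1)p_\ell^2}{c^2}-\frac{Lq_\ell^2}{2}\,.
\ee
For even $\ell$ the first term of $a_\ell$ equals $-L$ and the other two are positive, so $a_\ell\ge-L$. For odd $\ell$,
\be
a_\ell=L-\frac{2(L-1)}{L}\,t_\ell-\frac{L}{2t_\ell}\,,\qquad t_\ell=P_\ell'(0)^2=\Big[\frac{\ell!!}{(\ell-1)!!}\Big]^2 .
\ee
Notice that $a_1=0$, as Lorentz invariance requires. For $\ell\ge3$ one has $9/4\le t_\ell\le\ell\le L/4$, by induction from $t_3=9/4$ and $t_{\ell+2}/t_\ell=(\ell+2)^2/(\ell+1)^2$. Therefore
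\be\label{gap}
a_\ell\ge L-\frac L2-\frac{2L}{9}=\frac{5L}{18}\qquad(\ell=3,5,7,\dots)\,.
\ee

{\it Existence of the instability.} Suppose that $\im z_{1,2}\le\delta^2/20$ for all $\hat{\bf k}$. By Eq.~(\ref{sum}) the function
\be\label{even}
\im\tr Z=\frac2\pi\sum_{\ell\ {\rm even}}\frac{\xi_\ell(\hat{\bf k})}{P_\ell(0)}
\ee
is then bounded above by $O(\epsilon^2)$. Since its mean is zero, the mean of its modulus is $O(\epsilon^2)$. We multiply it by $\sum_{\rm even}LP_\ell(0)\xi_\ell$, which is uniformly $O(\epsilon)$, and average. The result is $\sum_{\rm even}L\langle\xi_\ell^2\rangle=O(\epsilon^3)$. Equations (\ref{interp}), (\ref{avg}) and (\ref{gap}) now give
\be
\langle\im(z_1+z_2)\rangle\ge\frac2\pi\Big(\frac5{18}-\frac1{10}\Big)\delta^2-O(\eta\,\delta^2)>\frac{\delta^2}{10}\,,
\ee
which contradicts the assumption. Hence $\im z_1>\delta^2/20$, say, for some $\hat{\bf k}$.

It remains to return from $\widetilde\cM$ to $\cM$. Of the two circles centered at $z_1$ with radii $\delta^2/40$ and $\delta^2/120$, one stays at a distance of at least $\delta^2/120$ from $z_2$. On that circle $|\det\widetilde\cM|\ge{\rm const}\cdot\delta^4$ by Eq.~(\ref{minmod}), whereas $\det\cM-\det\widetilde\cM=O(\eta^2\delta^4)$ by Eqs.~(\ref{interp}) and (\ref{taylor}). By Rouch\'e's theorem $\det\cM$ has a zero with $\im z>\delta^2/40$. Since $\Gamma=k\,\im z$ and $40\sqrt{20}<180$, this proves Eq.~(\ref{lower}) and the main result.

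As an illustration take $\xi=\lambda P_3(\cos\vartheta)$, with ${\bf k}$ along the axis and $k=O(\lambda)$. Then $S$ is a multiple of the identity, and Eq.~(\ref{S}) gives
\be
\frac\omega k=-\frac34\,\lambda+\frac{2i}{\pi}\Big(\frac{19}{8}\,\lambda^2-\frac{k^2}{\bar m^2}\Big)+O(\lambda^3)\,.
\ee
The mode propagates at first order and grows at second order, although the parity-even part of the distribution is exactly isotropic.

The result has two extensions. First, only the odd part of $\xi$ needs to be small. {\it For every $X>0$ there is $\eta_X>0$ such that Eq.~(\ref{boosted}) describes all the stable distributions with $\|\xi\|_{26}\le X$ and $\|\xi_{\rm odd}\|_0<\eta_X$.} Otherwise there would be stable distributions, not of the form (\ref{boosted}), whose odd parts tend to zero. By compactness a subsequence would converge in $\|\cdot\|_{25}$ to an even function. A vanishing limit is excluded by our main result. A non-vanishing limit is unstable by the criterion of Ref.~\cite{ALM} quoted in the Introduction, and then so are all nearby distributions.

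Second, the first-order instability, which is the familiar one of a weak even anisotropy \cite{ALM,KM}, does not depend on the mass of the partons. Let $\rho_{\rm jet}=t\rho_1$, where $\rho_1$ comes from a smooth distribution with compact support away from ${\bf p}=0$. At $z=0$ the block $\cB_{ab}$ depends only on the direction of ${\bf v}$. We may thus build $Z$ from the angular distribution of $\rho_1/m^2$. Setting $z=t\hat z$ and $k^2=t\kappa m^2$, one has $S/t\to\kappa+c(\hat z-Z)$ as $t\to0$, locally uniformly for $\im\hat z>0$. If the angular distribution contains an even harmonic with $\ell\ge2$, the function (\ref{even}) is positive somewhere, and Hurwitz's theorem gives an unstable mode for small $\kappa$ and $t$. This applies to every such jet contained in a cone of half-angle less than $\pi/2$, because the even part of its angular distribution vanishes on the equator and cannot be constant.

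\section{The largest growth rate}
\label{rate}

Finally we let $\rho_{\rm jet}$ be any positive measure on $|{\bf v}|\le1$, of total weight $j$, and we consider any unstable mode. By the symmetry $(\omega,{\bf k})\to(-\omega^*,-{\bf k})$ we may write
\be
z=\cosh\tau\,,\qquad\tau=\beta+i\alpha\,,\qquad\beta>0\,,\quad0<\alpha\le\pi/2\,,\qquad\Gamma=k\sinh\beta\,\sin\alpha\,.
\ee
With $\sigma={\rm diag}(\sinh\tau,1,1)$ and $n=(1-zx,\ v_a\sinh\tau)/(z-x)$, Eq.~(\ref{B}) becomes $\sigma\cB\sigma=1-nn^T$. Let $e$ be a unit null vector of $\sigma\cM\sigma$. Then
\be\label{range}
(z^2-1)(k^2-\Lambda)=\int d\rho_{\rm jet}\,(1-e^\dagger nn^Te)\,,
\ee
where $\Lambda$ lies on the segment joining $\Lambda_{\rm L}=2m^2Q_1$ to $\Lambda_{\rm T}=m^2h/(z^2-1)$.

We first bound the right hand side. We append to $n$ a fourth component $\sqrt{1-v^2}\,\sinh\tau/(z-x)$, and a zero to $e$. Then $n^Tn=1$, and
\be
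n^\dagger n=1+\frac{2(1-x^2)\sin^2\alpha}{|z-x|^2}\le1+\frac{2\sin^2\alpha}{\sinh^2\beta}\,,
\ee
because $|z-x|^2-(1-x^2)\sinh^2\beta=(x\cosh\beta-\cos\alpha)^2$. By the elliptical range theorem \cite{Li}, the values of $e^\dagger nn^Te$ on unit vectors fill the ellipse with foci $0$ and $1$ and major axis $n^\dagger n$. Their distance from the focus $1$ is thus at most $(1+n^\dagger n)/2$. Since $|z^2-1|=\sinh^2\beta+\sin^2\alpha$, Eq.~(\ref{range}) implies
\be\label{up}
|k^2-\Lambda|\le\frac{j}{\sinh^2\beta}\,.
\ee

Next we show that $\Lambda$ stays away from the positive real axis. Heine's integral \cite{WW} reads
\be
Q_1(\cosh\tau)=\int_0^\infty\frac{ds}{[\,e^\tau+(\cosh s-1)\sinh\tau\,]^2}\,.
\ee
Both $e^\tau$ and $\sinh\tau$ have argument in $[\alpha,\pi/2]$. Hence $\Lambda_{\rm L}$ has argument in $[-\pi,-2\alpha]$. The same is true of the intermediate point $(\Lambda_{\rm L}+2\Lambda_{\rm T})/3=2m^2/(3\sinh^2\tau)$, and so of the part of the segment between these two points. On the remaining part $\Lambda=m^2\tilde h/\sinh^2\tau$, with $\tilde h$ between $2/3$ and $h$. By (c) and Eq.~(\ref{spectral}), $\re\tilde h>0$ and $\im\tilde h\le0$. On the whole segment we therefore have $-3\pi/2<\arg\Lambda\le-2\alpha$, and
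\be\label{down}
|k^2-\Lambda|\ge k^2\sin\big[\min(2\alpha,\pi/2)\big]\,.
\ee
Equations (\ref{up}) and (\ref{down}) give $\Gamma^2\le\frac12j\tan\alpha$ for $\alpha\le\pi/4$, and $\Gamma^2\le j\sin^2\alpha$ for $\alpha\ge\pi/4$. At $\alpha=\pi/2$ one has $\Lambda<0$, and the inequality (\ref{down}) is strict. We have shown that {\it for every jet and every ${\bf k}$}
\be\label{bound}
\Gamma<\omega_{\rm jet}\,.
\ee

The bound is optimal for every $b$. For two opposite tsunami-like beams with $v=1$ and weight $j/2$ each, the orthogonal mode obeys $\Gamma^2=jk^2/(k^2+\Gamma^2+m^2h)$. Since $h$ is bounded, $\Gamma\to\omega_{\rm jet}$ at large $k$. In Ref.~\cite{MMGS}, where $b$ and $\omega_t^2=\omega_{\rm p}^2+\omega_{\rm jet}^2$ refer to one of the two beams, our bound reads $\Gamma/\omega_t<\sqrt{2b}$. This gives $0.14$, $0.45$, $0.63$ and $1$ for the four cases of their Table I, where the reported values are $0.12$, $0.4$, $0.6$ and $0.9$.

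For a single tsunami-like jet with $v=1$ and $\theta=\pi/2$, Eq.~(\ref{F}) gives $\Gamma^2=jk^2(1/\cT-1/\cL)$. As $b\to0$ one finds $\Gamma^2/j\to3\omega_{\rm p}^2/(k^2+3\omega_{\rm p}^2)$, in agreement with Ref.~\cite{SLE}, and this is arbitrarily close to $1$ at small $k$. In the dilute limit the orthogonal modes of Ref.~\cite{MM} thus attain the largest rate possible for any angle and for any jet with the same plasma frequency.

\section{Discussion}
\label{discussion}

We have extended the analysis of jet-induced instabilities beyond the tsunami-like distribution. A spread in momentum does not remove the effect. A sufficiently dilute smooth jet of massless partons destabilizes the QGP unless its only effect on the angular distribution is a boost. For axially symmetric jets, Eq.~(\ref{kmax}) gives an unstable band at any density in terms of $\omega_{\rm jet}$ and three moments taken along the axis. For the tsunami-like jet, Eq.~(\ref{vc}) gives the whole unstable region.

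On the other hand, no choice of the distribution makes the growth time shorter than $1/\omega_{\rm jet}$. This is a property of the ultrarelativistic medium. In a cold plasma a dilute beam resonates with the plasmon, and $\Gamma\propto\omega_{\rm jet}^{2/3}\omega_{\rm p}^{1/3}$ can greatly exceed $\omega_{\rm jet}$ (see \cite{SLE} and references therein).

Some questions remain open. We have not computed $\eta_0$, nor tried to minimize the number of derivatives in Section \ref{general}. We do not know whether Eq.~(\ref{boosted}) exhausts the stable smooth massless distributions when the odd harmonics are large. We have also not located the fastest mode of a given jet at finite $b$. As in Ref.~\cite{MM}, the jet is uniform in space, the analysis is linear and collisionless, and $k$ must be small compared with the momenta of the partons. The slow growth found for weak anisotropy is therefore relevant only if it outpaces collisions. An estimate of the energy loss would have to include these, together with the finite size of the jet and the saturation of the fields.

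\appendix

\section{Frame independence of stability}

In a causal theory stability is expected to be independent of the frame \cite{Gavassino}. Since a boost makes the momentum of a growing mode complex, we give a direct proof, adapting G{\aa}rding's argument for hyperbolic polynomials \cite{Garding}.

Consider the Lorentz scalar $D(K)=\det(K^2\delta^\mu_\nu-\Pi^\mu{}_\nu)/K^2$. For real ${\bf k}\neq0$ it equals $(z^2-1)\det\cM$. It is analytic when $\im K$ is future timelike, since there $K\cdot V\neq0$ and $|K^2|\ge(\im K)^2$. The last inequality follows from $K^2=(\omega-k)(\omega+k)$ in the rest frame of $\im K$.

Suppose that the system is stable in the frame with four-velocity $u$. This means that $D(P+itu)\neq0$ for all real $P$ and $t>0$. Given a future timelike vector $Y$, consider
\be
d(s)=D(P+itu+sY)\,,\qquad\im s\ge0\,.
\ee
This function has no real zeros. It has no zeros at large $|s|$ either, locally uniformly in $P$ and $t$. Indeed $\Pi$ is homogeneous of degree zero and tends to $\Pi(Y)$, while $K^2$ grows. The number of zeros with $\im s>0$ is therefore independent of $P$ and $t$.

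For $P=0$, homogeneity shows that $\Pi$ is bounded uniformly in $s$ and $t$, while $|K^2|\ge t^2$. There are thus no zeros for large $t$, and hence none for any $P$ and $t$. Now set $s=i$. Every future timelike vector has the form $tu+Y$, so $D(K)\neq0$ whenever $\im K$ is future timelike. This condition does not refer to any frame, and it implies stability in all of them.

\end{document}
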